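\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\SF}{\mathcal S}
\newcommand{\Pol}{\mathfrak P}
\newcommand{\St}{\mathrm S}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\yd}{y^\dagger}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\im}{\operatorname{Im}}
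\newcommand{\re}{\operatorname{Re}}

\title{Local observables in the scaling limits of\\ integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral models which Bostelmann, Lechner and Morsella obtained as short distance limits of integrable quantum field theories are classified by their local observables. For the sinh-Gordon and staircase scattering functions, the model is shown to be unitarily equivalent to the $U(1)$ current. For every other non-constant scattering function, the interval algebras are trivial. As a consequence, the vacuum of the massive sinh-Gordon model is cyclic for the algebras of arbitrarily small double cones.
\end{abstract}

\section{Introduction}

An integrable quantum field theory on two-dimensional Minkowski space is usually specified by its S-matrix. This is information about long distances, and it is a basic problem to deduce from it what the theory looks like at short distances. For one species of neutral particles without bound states, the S-matrix amounts to a single scattering function $S$. The operator-algebraic construction of these models \cite{Sch,L03,BL,L08} gives explicit generators for the observables in wedges, and defines the observables in bounded regions by intersecting wedge algebras.

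Bostelmann, Lechner and Morsella \cite{BLM} computed the scaling limit of the generators and split it into two chiral models. Each has explicit half-line algebras, whose intersections $\A(I)$ are M\"obius covariant on the subspace $\Hil_\loc$ that they generate from the vacuum. These authors determined the $\A(I)$ for $S=1$ and $S=-1$, finding conformal nets with central charge $1$ and $\frac12$. For non-constant $S$ they left open whether $\A(I)$ is non-trivial. They tentatively conjectured that one always obtains one of the same two nets, according to the sign of $S(\infty)$.

In the language of operator algebras, the question concerns the relative commutant of a half-sided modular inclusion. Inclusions with trivial relative commutant have since been constructed by free products \cite{LTU}, by warped convolution \cite{LS}, and from twisted Araki--Woods algebras \cite{CL}. The closest of these results is that of Lechner and Scotford \cite{LS}. It covers $S(\te)=e^{i\kappa\sinh\te}$, $\kappa>0$, and relies on the oscillation of this function at infinity. For scattering functions with a limit at infinity, which are those occurring in the scaling limit, \cite{LS} lists all non-constant cases as undecided, and we know of no later progress on them. Modular nuclearity, the existence criterion for massive models \cite{BL,L08,AL}, does not apply to half-sided inclusions.

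In the present article we decide the question for all scattering functions. A special role is played by
\begin{equation}\label{Sa}
 S_a(\zeta):=\frac{\sinh\zeta-ia}{\sinh\zeta+ia},\qquad 0\le a<\infty .
\end{equation}
Here $S_0=1$, the values $0<a\le1$ belong to the sinh-Gordon model, and $a>1$ to the staircase model \cite{Zam}. For all these functions we obtain the net of the $U(1)$ current. For any other $S\neq-1$ there are no local observables at all. The conjecture of \cite{BLM} is therefore true for the family \eqref{Sa}, and false for all other non-constant $S$. This dividing line agrees with findings from the thermodynamic Bethe ansatz, which becomes singular when further CDD factors are included or the statistics is bosonic \cite{MS,CFLNZ}. No thermodynamic argument enters our proofs.

Section~\ref{sec:models} recalls the models and states the classification. The negative part is proved in Section~\ref{sec:trivial}. As in \cite{LS}, we look for operators that commute with all local observables. We obtain them from clusters of $n\to\infty$ soft particles with bounded total momentum, which can be created both from the left and from the right of a given interval.

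In Section~\ref{sec:shg} we construct local observables for $S_a$. The form factors used there are the known ones of the sinh-Gordon field \cite{FMS,BK}, written in Lukyanov's free field representation \cite{Luk}. Kozlowski \cite{Koz} proved that the two-point form factor series of this model converges at spacelike separation. We need square summability on a light ray, where the exponential damping present in that series is absent. It will follow from Bessel's inequality, once the free field representation is read as a positive functional on the Zamolodchikov--Faddeev algebra. Section~\ref{sec:current} identifies the resulting net, Section~\ref{sec:2d} returns to two dimensions, and Section~\ref{sec:concl} contains our conclusions.

\section{Chiral models and their local algebras}\label{sec:models}

\subsection{Half-line algebras}

We recall the construction of \cite[Sec.~4]{BLM}. Let $\St(0,\pi)$ be the strip $0<\im\zeta<\pi$. The set $\SF$ of \emph{scattering functions} consists of the bounded continuous functions on its closure that are analytic inside and satisfy
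\[
 \overline{S(\te)}=S(\te)^{-1}=S(-\te)=S(\te+i\pi),\qquad\te\in\R .
\]
In \cite{BLM}, $S$ is taken from the subset $\SF_{\lim}$ of functions that are bounded and analytic in a larger strip and have limits at $\pm\infty$. The facts recalled here hold for all $S\in\SF$ \cite{L03,BL}.

The Hilbert space is $\Hil=\bigoplus_{n\ge0}\Hil_n$, where $\Hil_n\subset L^2(\R^n)$ consists of the \emph{$S$-symmetric} functions,
\[
 \Psi(\dots,\beta_j,\beta_{j+1},\dots)=S(\beta_{j+1}-\beta_j)\,\Psi(\dots,\beta_{j+1},\beta_j,\dots).
\]
We write $\Pi$ for the projection onto these functions, $\Om$ for the vacuum, and $\D$ for the vectors of finite particle number. With $P:=\sum_je^{\beta_j}$ and $\overleftarrow\beta:=(\beta_n,\dots,\beta_1)$, translations, dilations and the reflection act by
\[
 (U(\xi,\la)\Psi)(\beta)=e^{i\xi P}\Psi(\beta+\la),\qquad (J\Psi)(\beta)=\overline{\Psi(\overleftarrow\beta)} .
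\]
A number added to a tuple is added to each entry, and $U(\xi):=U(\xi,0)$. The operators $\yd(h)\Psi_n=\sqrt{n+1}\,\Pi(h\otimes\Psi_n)$ and $y(h)=\yd(\bar h)^*$ satisfy the Zamolodchikov--Faddeev relations
\begin{equation}\label{ZF}
\begin{aligned}
 y^\#(\te)y^\#(\te')&=S(\te-\te')\,y^\#(\te')y^\#(\te)\qquad(y^\#=y\text{ or }\yd),\\
 y(\te)\yd(\te')&=S(\te'-\te)\,\yd(\te')y(\te)+\delta(\te-\te').
\end{aligned}
\end{equation}
The reflected operators $y'^\#(h):=Jy^\#(\bar h)J$ obey $[y',y]=[y'^\dagger,\yd]=0$ and
\begin{equation}\label{mixed}
 [y'(\te),\yd(\te')]=\delta(\te-\te')\Gamma(\te),\qquad
 [y(\te),y'^\dagger(\te')]=\delta(\te-\te')\Gamma(\te+i\pi),
\end{equation}
where $\Gamma(\zeta)$ multiplies by $\prod_jS(\zeta-\beta_j)$.

For $h$ in the Hardy space of $\St(0,\pi)$, and $g$ in that of $\St(-\pi,0)$, put
\[
 \phi(h):=\yd(h)+y(h(\cdot+i\pi)),\qquad \phi'(g):=y'^\dagger(g)+y'(g(\cdot-i\pi)).
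\]
Then $\phi(h)^*\supset\phi(h^\star)$ with $h^\star(\zeta):=\overline{h(\bar\zeta+i\pi)}$. Let $H$ be the closed real subspace of $\Hil_1$ given by $h=h^\star$. For $h\in H$, the operator $\phi(h)$ is essentially self-adjoint on $\D$, and $e^{i\phi(h)}$ depends strongly continuously on $h$. The algebra of the right half-line is
\[
 \M:=\{e^{i\phi(h)}:h\in H\}''.
\]
The field of \cite{BLM} with position space test function $f$ is $\phi(\hat f)$, where $\hat f=iP\tilde f(P)$ and $\tilde f(P)=(2\pi)^{-1/2}\int f(\xi)e^{i\xi P}d\xi$. The $\hat f$ with real $f\in C_c^\infty(0,\infty)$ are dense in $H$.

By \cite[Thm.~4.3]{BLM}, $\Om$ is cyclic and separating for $\M$, with modular conjugation $J$ and modular unitaries $\Delta^{it}=U(0,-2\pi t)$. Moreover $\M_\xi:=U(\xi)\M U(-\xi)\subset\M$ for $\xi\ge0$. For a bounded interval $I=(\xi_1,\xi_2)$ we set
\[
 \A(I):=\M_{\xi_1}\cap\M_{\xi_2}',\qquad K(I):=\overline{\A(I)_\sa\Om}.
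\]
The space $\Hil_\loc:=\overline{\A(I)\Om}$ is independent of $I$ and invariant under $U$ \cite[Lemma~5.1]{BLM}.

A superscript $0$ will refer to the model with $S=1$. Thus $\A^0$ is the net of the $U(1)$ current, and $\A^0(I)$ is generated by the Weyl operators of the $\hat f$ with real $f\in C_c^\infty(I)$ \cite{BSM}. Our main result is the following.

\begin{theorem}{\bf (Classification)}\label{main}
Let $S\in\SF$.
\begin{enumerate}
\item If $S=S_a$ with $0\le a<\infty$, there is a unitary $W:\Hil^0\to\Hil$ which preserves the vacuum, intertwines $U^0$ with $U$, and satisfies $W\M^0W^*=\M$. In particular, $W\A^0(I)W^*=\A(I)$ for all $I$, and $\Hil_\loc=\Hil$.
\item If $S=-1$, then $\Hil_\loc$ is the space of even particle number, and $\A$ is the Virasoro net with central charge $\frac12$.
\item In all other cases, $\A(I)=\C1$ for every bounded interval $I$.
\end{enumerate}
\end{theorem}

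Part b) is \cite[Prop.~6.1, Thm.~6.3]{BLM}, and is included for completeness.

\subsection{Local vectors and Wick polynomials}

Let $\T$ be the space of functions that are continuous on $\overline{\St(0,\pi)}$, analytic inside, and $O(e^{-M|\re\zeta|})$ for every $M$. Let $\T_\an$ consist of the entire functions with this decay in every horizontal strip. Convolution with Gaussians approximates elements of $\T$ by elements of $\T_\an$, uniformly and in $L^1$ on both boundary lines.

We denote by $\Pol$ and $\Pol_\an$ the $*$-algebras on $\D$ generated by the corresponding $\phi(h)$. We put $\Pol':=J\Pol J$, and write $\Pol_\xi$, $\Pol'_\xi$ for the translates. The algebras $\Pol$ and $\Pol'$ commute. Two elementary facts will be used repeatedly.

First, $\phi(h_1)\cdots\phi(h_n)\Om$ equals $\sqrt{n!}\,\Pi(h_1\otimes\dots\otimes h_n)$ up to terms of lower particle number. By induction, the polynomials of degree at most $n$ in $\Pol_\an$ create from $\Om$ a dense subspace of $\bigoplus_{k\le n}\Hil_k$. It is also dense among the integrable elements, in the norm of $L^1\cap L^2$.

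Second, $\|\phi(h)\Psi_n\|\le C_h\sqrt{n+1}\,\|\Psi_n\|$. Hence products of exponentials of fields can be expanded into norm convergent series on $\D$.

Part a) of the next lemma is a standard property of real subspaces, cf.\ \cite{RvD}, adapted to our generators.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item A vector $\psi$ lies in $K(\xi_1,\xi_2)$ if and only if
\begin{equation}\label{weakloc}
 \langle\psi,X\Om\rangle=\langle X^*\Om,\psi\rangle\qquad\text{for all }X\in\Pol_{\xi_2}\Pol'_{\xi_1}.
\end{equation}
\item $\M'\Om$ is a core for $\phi(h)$, $h\in H$.
\item Let $T$ be self-adjoint, affiliated with $\M$, and have $\M'\Om$ as a core. If $T\Om\in\overline{\N_\sa\Om}$ for a von Neumann subalgebra $\N\subset\M$, then $T$ is affiliated with $\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Elements of $\A(I)$ commute with the closed fields in question, so the condition is necessary. Conversely, \eqref{weakloc} extends by power series and weak limits to all $X\in\M_{\xi_2}\vee\M'_{\xi_1}=\A(I)'$. It then says that $X\Om\mapsto X\psi$ is a densely defined symmetric operator. Its closure $T$ is affiliated with $\A(I)$. With $T_k:=T1_{[0,k]}(|T|)\in\A(I)$, both $T_k\Om$ and $T_k^*\Om$ converge to $\psi$.

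b) We have $\phi(h)x'\Om=x'h$ for $x'\in\M'$. Differentiating products of exponentials shows that the graph closure of $\M'\Om$ contains $\Pol'\Om$. As $\phi(h)$ is bounded on each $\Hil_n$, it contains $\D$.

c) If $A_k\in\N_\sa$ and $A_k\Om\to T\Om$, then $A_kx'\Om=x'A_k\Om\to Tx'\Om$. Hence $A_k\to T$ in the strong resolvent sense.
\end{proof}

We call $\Psi\in\Hil_n$ \emph{admissible} if it extends to a continuous function on the tube $0\le\im\zeta_1\le\dots\le\im\zeta_n\le\pi$ which is analytic inside and $O(e^{-c\sum|\re\zeta_j|})$ for some $c>0$. Then $\Psi^{(k)}(\alpha,\la):=\Psi(\alpha,\la+i\pi)$ is $S$-symmetric in $\alpha\in\R^{n-k}$ and in $\la\in\R^k$. We define
\[
 L(\Psi):=\frac1{\sqrt{n!}}\sum_{k=0}^n\binom nk\int\Psi^{(k)}(\alpha,\la)\,
 \yd(\alpha_1)\cdots\yd(\alpha_{n-k})\,y(\la_1)\cdots y(\la_k)\,d\alpha\,d\la .
\]
Thus $L(\Psi)\Om=\Psi$, and for $\chi\in\Hil_m$,
\begin{equation}\label{Laction}
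\begin{aligned}
 L(\Psi)\chi&=\sum_k\left[\binom nk\binom mk\binom{n+m-2k}{n-k}\right]^{1/2}\Pi\,\Theta_k,\\
 \Theta_k(\alpha;\delta)&:=\int\Psi^{(k)}(\alpha,\la)\,\chi(\overleftarrow\la,\delta)\,d\la .
\end{aligned}
\end{equation}
The following is a simple case of the description of wedge-local operators by Bostelmann and Cadamuro \cite{BC}.

\begin{lemma}\label{lem:wick}
For admissible $\Psi$, the operator $L(\Psi)$ commutes with $\Pol'$ on $\D$.
\end{lemma}
\begin{proof}
We compute $[\phi'(g),L(\Psi)]$ with \eqref{mixed}. By $S$-symmetry, each creator contributes as much as the last one, and each annihilator as much as the first one. The commutator is therefore
\[
 \frac n{\sqrt{n!}}\sum_k\binom{n-1}k\int\yd(\alpha_1)\cdots\yd(\alpha_{n-1-k})\,Z(\alpha,\la)\,y(\la_1)\cdots y(\la_k)\,d\alpha\,d\la,
\]
where
\[
 Z(\alpha,\la)=\Big(\int_\R-\int_{\R+i\pi}\Big)g(\zeta-i\pi)\,\Psi(\alpha,\zeta,\la+i\pi)\,\Gamma(\zeta)\,d\zeta .
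\]
This vanishes by Cauchy's theorem.
\end{proof}

An operator on $\D$ which commutes with $\Pol'$ and is bounded on each $\Hil_m$ is determined by its value on $\Om$. This applies to $L(\Psi)$, to its adjoint, and to the elements of $\Pol$.

\section{Scattering functions without local observables}\label{sec:trivial}

In this section $S\in\SF$ is different from $-1$ and from all $S_a$. The letters $c,C$ denote positive constants independent of the particle number $n$.

\subsection{A two-particle wave function}

A non-constant scattering function maps $\St(0,\pi)$ into the open unit disc. The hyperbolic distance between $i\pi/2$ and $\te+i\pi/2$ in the strip is $|\te|$, so the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
 1-|S(\te+i\pi/2)|\ge c\,e^{-|\te|},\qquad\te\in\R .
\end{equation}
The hypothesis that $S$ is none of the $S_a$ enters only through the next lemma. We write $\varrho(\te):=(\pi\cosh\te)^{-1}$, which is a probability density.

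\begin{lemma}\label{lem:G}
There is a continuous function $G$ on $\overline{\St(0,\pi)}$, analytic inside, with $|G(\zeta)|\le Ce^{-|\re\zeta|/2}$, such that for real $\te,t$,
\begin{gather}
 G(\te)=S(\te)G(-\te),\quad \overline{G(\te)}=G(-\te),\quad |G(\te+i\pi)|=|\tanh\tfrac\te2|\,|G(\te)|,\label{Gsym}\\
 \int\varrho(\te-t)\log|G(\te)|\,d\te\ge-C(1+|t|).\label{Glow}
\end{gather}
\end{lemma}
\begin{proof}
The number $s_0:=S(i\pi/2)$ is real, and $|s_0|<1$. Since $S(i\pi-\zeta)=S(\zeta)$, the function $S-s_0$ vanishes at least to second order at $i\pi/2$. Therefore
\[
 \Sigma:=\frac{S-s_0}{1-s_0S}\cdot\frac{\sinh\zeta+i}{\sinh\zeta-i}
\]
is again a scattering function. Solving for $S$, one finds that $\Sigma=1$ only if $S=S_a$ with $a=(1-s_0)/(1+s_0)$. So $\Sigma\neq1$. Put
\[
 k:=\frac{1-s_0S}{\sinh\zeta+i},\qquad G:=i\,k\,(1-\Sigma)\cosh\tfrac\zeta2 .
\]
The upper bound holds because $|\sinh\zeta+i|\ge ce^{|\re\zeta|}$ in the strip. On the real line, $k(-\te)=-\overline{k(\te)}=k(\te+i\pi)$ and $S(\te)k(-\te)=-\Sigma(\te)k(\te)$. This gives \eqref{Gsym}.

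As $|k|\ge ce^{-|\te|}$, it suffices to prove \eqref{Glow} for $u:=1-\Sigma$. The function $\log|u|$ is subharmonic and bounded above, and $|u(\te+i\pi)|=|u(\te)|$. By Poisson's formula for the strip, $\int\varrho(\te-t)\log|u(\te)|d\te\ge\log|u(t+i\pi/2)|$. Finally, $|u(t+i\pi/2)|\ge ce^{-|t|}$, either because $\Sigma=-1$ or by \eqref{pick} applied to $\Sigma$.
\end{proof}

\subsection{Clusters of many particles}

For $n\ge2$, let $\bar\beta$ be the mean of $\beta_1,\dots,\beta_n$, and define
\begin{equation}\label{cluster}
 \Psi_n(\beta):=N_n\,e^{-(\bar\beta+\log n-i\pi/2)^2}\prod_{i<j}G(\beta_j-\beta_i),
\end{equation}
where $N_n>0$ normalizes $\Psi_n$ to a unit vector. This is an admissible element of $\Hil_n$. It even extends to the tube $\im\zeta_1\le\dots\le\im\zeta_n\le\im\zeta_1+\pi$.

Let $\mathbb P_n$ be the probability measure $|\Psi_n|^2d\beta$, with expectation $\mathbb E_n$. Under it, $\bar\beta+\log n$ is a centered Gaussian of variance $\frac14$, independent of the differences $\beta_i-\beta_j$.

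\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item There is $R>0$ such that $\mathbb P_n(\max_j|\beta_j-\bar\beta|>R)\le2ne^{1-n}$ for all $n$.
\item Continuing $\Psi_n$ by $i\pi$ in its last $k$ variables, or by $-i\pi$ in its first $k$ variables, gives a function of $L^2$-norm at most $C\epsilon_k$, where $\epsilon_k:=e^{-ck(n-k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differences have density proportional to $\prod_{i<j}w(\beta_i-\beta_j)$, with the even function $w:=|G|^2\le Ce^{-|\te|}$. Fix $\beta_n=0$. Jensen's inequality for the product measure of $\varrho$, together with $\varrho\le1$ and \eqref{Glow}, bounds the integral of this density below by $e^{-Cn^2}$. The upper bound on $w$ then gives $\mathbb E_n\exp(\frac12\sum_{i<j}|\beta_i-\beta_j|)\le e^{Cn^2}$.

Let $1\le k\le n/2$ and $m:=n-k$. Let $\bar\beta_*$ be the mean of the last $m$ variables. By Markov's inequality there is a constant $R_1$ such that
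\[
 \sum_{j>k}|\beta_j-\bar\beta_*|\le R_1m
\]
outside an event of probability at most $e^{-n^2}$. We condition on the differences of the last $m$ variables, assume this inequality, and translate so that $\bar\beta_*=0$.

The conditional density of $\beta_1,\dots,\beta_k$ is proportional to the product of the factors $w$ involving them. By Jensen's inequality as before, its integral is at least $e^{-Ck^2-Ckm(1+R_1)}\ge e^{-Ckm}$. Put $Y:=\sum_{i\le k<j}|\beta_i-\beta_j|$, and note that $Y\ge m\sum_{i\le k}|\beta_i|$. The conditional expectation of $e^{Y/2}$ is thus at most
\[
 e^{Ckm}\int_{\R^k}e^{-Y/2}\,d\beta_1\cdots d\beta_k\le e^{Ckm}(4/m)^k .
\]
Hence there is $R$, independent of $n$ and $k$, with
\begin{equation}\label{Ybound}
 \mathbb P_n(Y>Rkm)\le2e^{-km}.
\end{equation}

For $k=1$ we have $|\beta_1-\bar\beta|\le Y/n$, and a) follows by symmetry. For b), the continuation changes the modulus of the Gaussian in \eqref{cluster} by at most a factor $e^{2\pi^2}$. By \eqref{Gsym} and symmetry, it remains to estimate
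\[
 \mathbb E_n\prod_{i\le k<j}\tanh^2\tfrac{\beta_i-\beta_j}2\qquad\text{for }k\le n/2 .
\]
By \eqref{Ybound} and the concavity of $\log\tanh$, this is at most $2e^{-km}+\tanh^{2km}(R/2)$.
\end{proof}

Part b) says that $L(\Psi_n)$ is essentially the sum of an $n$-particle creator and an $n$-particle annihilator. We need to know that its fourth moment in the vacuum stays bounded.

\begin{lemma}\label{lem:fourth}
$L(\Psi_n)$ is symmetric, and $\sup_n\|L(\Psi_n)\Psi_n\|<\infty$.
\end{lemma}
\begin{proof}
Write $\Psi=\Psi_n$. By \eqref{Gsym}, $\Psi(\overleftarrow\beta+i\pi)=\overline{\Psi(\beta)}$. This means $L(\Psi)^*\Om=\Psi$, so $L(\Psi)$ is symmetric by the remark after Lemma~\ref{lem:wick}.

Consider \eqref{Laction} with $\chi=\Psi$. The function $\Theta_k$ is $S$-symmetric in each of its two groups of $q=n-k$ variables. The permutations of $2q$ letters that move exactly $l$ letters from one group to the other form a double coset with $q!^2\binom ql^2$ elements. Therefore
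\[
 \|L(\Psi)\Psi\|^2=\sum_{k+l+r=n}\Big(\frac{n!}{k!\,l!\,r!}\Big)^2E_{kl},
\]
where, with $\alpha,\delta\in\R^r$ and $\beta,\gamma\in\R^l$,
\[
 E_{kl}=\int\overline{\Theta_k(\alpha,\beta;\gamma,\delta)}\;\Theta_k(\alpha,\gamma;\beta,\delta)\prod_{i,j}S(\gamma_j-\beta_i)\,d\alpha\,d\beta\,d\gamma\,d\delta .
\]
Since $\|\Theta_k\|\le C\epsilon_k$, we have $|E_{kl}|\le C\epsilon_k^2$.

For a second estimate, shift all $\la$ together in the definition of $\Theta_k$. This gives
\[
 \Theta_k(\alpha,\beta;\gamma,\delta)=\int\Psi(\alpha,\beta,\la)\,\Psi(\overleftarrow\la-i\pi,\gamma,\delta)\,d\la ,
\]
which continues analytically under $\gamma\to\gamma-z$, $0\le\im z\le\pi$. The original formula shows that $\Theta_k(\alpha,\gamma;\beta,\delta)$ continues under $\gamma\to\gamma+z$, as do the factors $S(\gamma_j-\beta_i)$. We may therefore shift all $\gamma$ in $E_{kl}$ by $i\pi$. The factors $S$ are again unimodular. Each of the other two factors now contains a function $\Psi$ continued in $k+l$ variables. Hence $|E_{kl}|\le C\epsilon_{k+l}^2=C\epsilon_r^2$.

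Let $d:=n-\max(k,l,r)$. There are at most $3(d+1)$ triples with a given $d$, and their multinomial coefficients are at most $n^d$. Moreover, $\max\{k(n-k),r(n-r)\}\ge dn/4$. Indeed, if $k$ is the largest entry, then $k\ge n/3$ and $n-k=d$, and likewise for $r$. If $l$ is the largest, one of $k,r$ lies between $d/2$ and $n/2$. Altogether,
\[
 \|L(\Psi)\Psi\|^2\le C\sum_{d=0}^n(d+1)\big(n^2e^{-cn/2}\big)^d,
\]
which is bounded in $n$.
\end{proof}

\subsection{Triviality of the interval algebras}

We now place one cluster on each side of the interval $(-1,1)$, setting $\Phi_n:=U(1)\Psi_n$ and $\Phi_n':=J\Phi_n$. Let $X_n$ be the contraction on $\Hil$ which multiplies $m$-particle functions by
\begin{equation}\label{Xn}
 X_n(\delta):=\int\overline{\Phi'_n(\alpha)}\,\Phi_n(\alpha)\prod_{i\le n,\,j\le m}S(\alpha_i-\delta_j)\,d\alpha .
\end{equation}

\begin{proposition}\label{prop:asym}
For $A_1\in\M_{-1}$ and $A_2\in\M_1'$,
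\[
 \lim_{n\to\infty}\big(\langle A_1\Phi_n',A_2\Phi_n\rangle-\langle A_1\Om,X_nA_2\Om\rangle\big)=0 .
\]
\end{proposition}
\begin{proof}
We first prove this for polynomials $b\in\Pol_{-1}$ and $b'\in\Pol_1'$. Put $\chi:=b\Om$ and $\eta:=b'\Om$. By Lemma~\ref{lem:wick}, $b'\Phi_n=U(1)L(\Psi_n)U(-1)\eta$. In \eqref{Laction}, the terms with $k\ge1$ are exponentially small in $n$ by Lemma~\ref{lem:conc}~b). Applying $J$ gives the corresponding statement for $b$. So, up to errors tending to zero in norm,
\[
 b'\Phi_n=\sum_m\binom{n+m}m^{1/2}\Pi(\Phi_n\otimes\eta_m),\qquad
 b\,\Phi'_n=\sum_m\binom{n+m}m^{1/2}\Pi(\chi_m\otimes\Phi'_n).
\]
Cut $\Phi_n,\Phi_n'$ down to the region where all variables are below $-\frac12\log n$, and $\chi_m,\eta_m$ to the region where all are above it. By Lemma~\ref{lem:conc}~a) and the decay of functions in $\T$, the errors are smaller than any power of $n$. After the cut, only one shuffle of the two groups of variables contributes to the scalar product. It produces the factors $S$ in \eqref{Xn}. This proves the claim for polynomials.

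It remains to approximate $A_2$ by $b'\in\Pol'_1$ so that both $\|(A_2-b')\Om\|$ and $\sup_n\|(A_2-b')\Phi_n\|$ are small. The same then holds for $A_1$ by reflection. For $x\in\Pol_1'$, Lemmas~\ref{lem:wick} and \ref{lem:fourth} give
\[
 \langle\Phi_n,x\Phi_n\rangle=\langle U(1)L(\Psi_n)\Psi_n,\,x\Om\rangle .
\]
By power series and weak limits this also holds for $x\in\M_1'$. In both cases we conclude
\[
 \sup_n\|x\Phi_n\|^2\le C\|x^*x\Om\| .
\]
By Kaplansky's theorem, $A_2$ can thus be approximated in the required sense by linear combinations of products of exponentials of fields. For a monomial $x$ of degree $m$ in finitely many fixed fields, the same bound gives $\sup_n\|x\Phi_n\|\le C^m((2m)!)^{1/4}$. Hence the Taylor series of such a product converges on $\Phi_n$ uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~c)]
By covariance, it suffices to consider $A\in\A(-1,1)$. We apply Proposition~\ref{prop:asym} to the pairs $(A,A)$ and $(1,A^*A)$. Both give the same scalar product $\langle A\Phi_n',A\Phi_n\rangle$. Defining the number $c_n$ by $X_n\Om=c_n\Om$, we obtain
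\begin{equation}\label{contra}
 \langle A\Om,(c_n-X_n)A\Om\rangle\to0 .
\end{equation}
By \eqref{cluster} and \eqref{Gsym},
\[
 \overline{\Phi_n'}\,\Phi_n=N_n^2\,e^{2iP}e^{-2(\bar\alpha+\log n-i\pi/2)^2}\prod_{i<j}|G(\alpha_j-\alpha_i)|^2 .
\]
Shifting all $\alpha_i$ in \eqref{Xn} by $i\pi/2$ therefore yields
\[
 X_n(\delta)=e^{-\pi^2/2}\,\mathbb E_n\Big[e^{-2P}\prod_{i,j}S(\alpha_i-\delta_j+i\pi/2)\Big],\qquad
 c_n=e^{-\pi^2/2}\,\mathbb E_n\big[e^{-2P}\big].
\]
For large $n$, the event $\max_i|\alpha_i+\log n|\le R+1$ has probability at least $\frac12$. On this event $P\le e^{R+1}$, and \eqref{pick} gives
\[
 \prod_{i=1}^n|S(\alpha_i-\delta_1+i\pi/2)|\le\exp(-ce^{-|\delta_1|}).
\]
Since $|S|\le1$ in the strip, it follows for large $n$ and all $m\ge1$ that
\[
 c_n-|X_n(\delta)|\ge c'\big(1-\exp(-ce^{-|\delta_1|})\big)>0 .
\]
The right-hand side does not depend on $n$. Hence \eqref{contra} forces $A\Om\in\C\Om$, and $A$ is a scalar because $\Om$ is separating.
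\end{proof}

\section{Local observables for sinh-Gordon scattering functions}\label{sec:shg}

In this section and the next, $S=S_a$ with $0<a<\infty$. We use $s=\log P$ and the differences of the $\beta_j$ as coordinates. This gives
\[
 \Om^\perp=L^2(\R,ds)\otimes\K,\qquad\K=\bigoplus_{n\ge1}\K_n ,
\]
where $\K_n$ consists of the translation invariant $S$-symmetric functions that are square integrable over $\R^n/\R$. Translations and dilations act irreducibly on the first factor and trivially on $\K$. Our aim is to find a vector in $\K$ that describes a point-like field.

\subsection{A positive functional on the Zamolodchikov--Faddeev algebra}

Write $a=\cos\tau$ with $\tau\in[0,\frac\pi2)\cup i\R$, and put
\[
 \mu(\nu):=\frac{\cosh(\pi\nu/2)-\cosh(\tau\nu)}{2\nu\sinh(\pi\nu)\cosh(\pi\nu/2)},\qquad
 F(\zeta):=\exp\Big(-\int_\R\mu(\nu)e^{\pi\nu+i\nu\zeta}d\nu\Big)
\]
for $0<\im\zeta<2\pi$. This is the minimal form factor of the model, cf.\ \cite{FMS}. The function $\mu$ is even, continuous and \emph{strictly positive}. Integrating the standard Fourier transform of $\sin\tau/(\cosh t+\cos\tau)$ with respect to $\tau$ gives
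\[
 \log\Big(1+\frac a{\cosh t}\Big)=\int2\cosh(\pi\nu/2)\,\mu(\nu)\,e^{i\nu t}d\nu .
\]
Consequently,
\begin{equation}\label{Frel}
 F(\zeta)F(\zeta+i\pi)=\frac{\sinh\zeta}{\sinh\zeta+ia},\qquad F(2\pi i-\zeta)=F(\zeta),\qquad\overline{F(\zeta)}=F(-\bar\zeta).
\end{equation}
Thus $F$ continues to a bounded analytic function on a strip slightly larger than $\St(0,2\pi)$. It has simple zeros at $0$ and $2\pi i$, and $1/F$ is bounded away from these points. Furthermore, $F(\te)=S(\te)F(-\te)$, and the residue of $1/F$ at $0$ is $iaF(i\pi)$.

Let $\mathfrak Z$ be the free $*$-algebra of finite sums of symbols
\[
 Y=\int f(\te)\,y_{\eps_1}(\te_1)\cdots y_{\eps_N}(\te_N)\,d\te,\qquad y_+:=\yd,\quad y_-:=y ,
\]
where $f$ is analytic and $O(e^{-\sum|\re\te_j|})$ in some tube around $\R^N$. Let $\mathfrak I$ be the span of the relations \eqref{ZF}, applied to two adjacent factors of such a symbol. Polynomials in the $\phi(h)$, $h\in\T_\an$, will be regarded as elements of $\mathfrak Z$. With $c_a:=(2\pi aF(i\pi))^{-1/2}$, we define
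\begin{equation}\label{omega}
 \omega(Y):=\int f(\te)\prod_j(ic_a\eps_j)\prod_{i<j}F(\te_i-\te_j)^{\eps_i\eps_j}\,d\te .
\end{equation}
The integration runs over lines $\R+i\eta_j$ with small $\eta_1>\dots>\eta_N$. The kernels in \eqref{omega} are correlation functions of Lukyanov's vertex operators \cite{Luk}. For $\nu\in\R$, let $\partial_\nu Y$ be the symbol with $f$ replaced by $if\sum_j\eps_je^{-i\nu\te_j}$. This map preserves $\mathfrak I$, and $\partial_0$ commutes with the involution.

\begin{proposition}\label{prop:omega}
The functional $\omega$ vanishes on $\mathfrak I$ and is positive. For $Y\in\mathfrak Z$ and $h\in\T_\an$,
\begin{gather}
 \int|\omega(\partial_\nu Y)|^2\,\mu(\nu)e^{\pi\nu}d\nu\le\omega(Y^*Y),\label{bessel}\\
 \omega\big(\partial_0(\phi(h)Y)\big)=\omega\big(\partial_0(Y\phi(h(\cdot+2\pi i)))\big).\label{kms}
\end{gather}
\end{proposition}
\begin{proof}
Interchange the contours of two adjacent variables. If their signs agree, no pole is met, and $F(\te)=S(\te)F(-\te)$ gives the first relation in \eqref{ZF}. For the signs $(-,+)$ we obtain the exchange term of the second relation, and a residue at $\te_j=\te_{j+1}$. There, all factors coupling the pair to other variables cancel, and the coefficient is $c_a^2(-2\pi i)\,iaF(i\pi)=1$. This is the $\delta$-term.

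Consider the Bose Fock space over $\mathfrak h:=L^2(\R,\mu(\nu)e^{\pi\nu}d\nu)$. Its coherent vectors satisfy $\langle\mathrm{Exp}\,u,\mathrm{Exp}\,u'\rangle=e^{\langle u,u'\rangle}$. For $-\pi<\im\te<0$, the function $u_\te(\nu):=e^{-i\nu\te}$ belongs to $\mathfrak h$, and $e^{-\langle u_{\te'},u_\te\rangle}=F(\bar\te'-\te)$. Define a vector $V(Y)$ by inserting $\mathrm{Exp}(i\sum_j\eps_ju_{\te_j})$ into \eqref{omega}, with all $\eta_j<0$. Then \eqref{Frel} gives
\[
 \langle V(Y'),V(Y)\rangle=\omega(Y'^*Y),
\]
so $\omega$ is positive. The one-particle component of $V(Y)$ is $\nu\mapsto\omega(\partial_\nu Y)$, which proves \eqref{bessel}.

For \eqref{kms}, raise the contour of $\te_1$ to just below $\R+i\eta_N+2\pi i$. No singularity is crossed, and $F(\te_1+2\pi i-\te_j)=F(\te_j-\te_1)$. The factor $i\sum\eps_j$ produced by $\partial_0$ is unaffected.
\end{proof}

The functional $\omega$ is not the Fock state. It does, however, agree with the Fock state on the half-line polynomials.

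\begin{lemma}\label{lem:agree}
For $b\in\Pol_\an$,
\[
 \omega(b)=\langle\Om,b\Om\rangle,\qquad\omega(\partial_\nu b)=\sum_{n\ge1}\int\Lambda_n^\nu(\beta)\,(b\Om)_n(\beta)\,d\beta .
\]
The kernels $\Lambda_n^\nu$ are continuous in $(\nu,\beta)$, and bounded in $\beta$ locally uniformly in $\nu$. They satisfy $\Lambda_n^\nu(\beta+t)=e^{-i\nu t}\Lambda^\nu_n(\beta)$ and $\Lambda_1^0=-2c_a$.
\end{lemma}
\begin{proof}
We first claim that $(b\Om)_n=\Pi f$, with $f$ analytic and rapidly decreasing in a tube around $\overline{\St(0,\pi)}^{\,n}$. Creation operators clearly preserve this form. By \eqref{ZF}, an annihilation operator replaces $f$ by a multiple of
\[
 \sum_j\int h(\te+i\pi)\prod_{i<j}S(\beta_i-\te)\,f(\beta_1,\dots,\beta_{j-1},\te,\beta_j,\dots)\,d\te ,
\]
which has the same properties. Now $\Pi$ only introduces factors $S(\beta_j-\beta_i)$ with $i<j$. So $(b\Om)_n$ is admissible, and $L((b\Om)_n)$ defines an element of $\mathfrak Z$.

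By the remark after Lemma~\ref{lem:wick}, $b=\sum_nL((b\Om)_n)$ as operators. Modulo $\mathfrak I$, the element $b$ can be brought into normal order with $S$-symmetric kernels. These kernels are determined by the operator, as one sees by induction on the number of annihilators. Hence the identity also holds in $\mathfrak Z/\mathfrak I$.

It remains to evaluate $\omega$ on $L(\Psi)$, $\Psi=(b\Om)_n$, $n\ge1$. Keep the variables $\alpha$ real, and lower all $\la$ together to $\R-i\pi$. By \eqref{Frel}, $1/F(\te+i\pi)=F(\te)(1+ia/\sinh\te)$. We obtain
\begin{multline*}
 \omega(L(\Psi))=\frac{(ic_a)^n}{\sqrt{n!}}\sum_k(-1)^k\binom nk\int\Psi(\beta)\prod_{i<j}F(\beta_i-\beta_j)\\
 \times\prod_{i\le n-k<j}\Big(1+\frac{ia}{\sinh(\beta_i-\beta_j)}\Big)\,d\beta .
\end{multline*}
The kernel is bounded and continuous, because $F(0)=0$. For $\partial_\nu L(\Psi)$, the $k$-th term acquires the factor
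\[
 i\sum_{j\le n-k}e^{-i\nu\beta_j}-ie^{-\pi\nu}\sum_{j>n-k}e^{-i\nu\beta_j}.
\]
This defines $\Lambda_n^\nu$, with the stated properties.

The function $\Psi\prod F$ is symmetric. To show $\omega(L(\Psi))=0$, it therefore suffices to verify the known identity (cf.\ \cite{BK})
\[
 R_n:=\sum_{E\subset\{1,\dots,n\}}(-1)^{n-|E|}\prod_{i\in E,\,j\notin E}\Big(1+\frac{ia}{\sinh(\beta_i-\beta_j)}\Big)=0 .
\]
This is a symmetric rational function of the $x_j=e^{\beta_j}$. It tends to zero for $x_1\to0,\infty$, where the terms cancel in pairs. By symmetry, it has no pole at $x_1=x_2$. Its residue at $x_1=-x_2$ is proportional to
\[
 \Big(\prod_{j>2}(1+t_j)-\prod_{j>2}(1-t_j)\Big)R_{n-2},\qquad t_j:=\frac{ia}{\sinh(\beta_1-\beta_j)} .
\]
The bracket vanishes for $n=2$, and $R_1=0$. Induction and Liouville's theorem give $R_n=0$.
\end{proof}

\subsection{Square summability of the form factors}

Let $\kappa_n:=\Pi\,\overline{\Lambda_n^0}$, where the $S$-symmetrization is applied pointwise. These functions are bounded and translation invariant, and $\kappa_1\ne0$. For $\Psi\in\D$ with integrable components, put
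\[
 \ell(\Psi):=\sum_{n\ge1}\int\overline{\kappa_n}\,\Psi_n .
\]
Thus $\ell(b\Om)=\omega(\partial_0b)$ for $b\in\Pol_\an$.

\begin{proposition}\label{prop:kappa}
The sequence $\kappa=(\kappa_n)$ belongs to $\K$, with $\|\kappa\|^2\le(2\pi\mu(0))^{-1}$. Moreover,
\begin{equation}\label{ellloc}
 \ell(X\Om)=\overline{\ell(X^*\Om)}\qquad\text{for all }X\in\Pol\,\Pol' .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{bessel} and Lemma~\ref{lem:agree},
\[
 \int\Big|\sum_n\int\Lambda_n^\nu\Psi_n\Big|^2\mu(\nu)e^{\pi\nu}d\nu\le\|\Psi\|^2
\]
for $\Psi\in\Pol_\an\Om$. By density and Fatou's lemma, this holds for all $\Psi\in\D$ with integrable components. Take $\Psi=k\otimes v$, where $k$ is a Schwartz function and $v\in\K$ has finitely many components, each compactly supported in $\R^n/\R$. The sum then equals $\check k(\nu)r(\nu)$, where $\check k(\nu):=\int k(s)e^{-i\nu s}ds$. The function $r$ is continuous, and $r(0)=\sum_n\int_{\R^n/\R}\overline{\kappa_n}v_n$. Letting $|\check k|^2$ concentrate at $\nu=0$, we find
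\[
 2\pi\mu(0)\,|r(0)|^2\le\|v\|^2 .
\]
As $v$ is arbitrary, the first claim follows.

For \eqref{ellloc}, let $X=bb'$ with $b\in\Pol_\an$ and $b'=\phi'(g_1)\cdots\phi'(g_m)$, $g_j\in\T_\an$. Put
\[
 b_1:=\phi(g_m)\cdots\phi(g_1),\qquad b_2:=\phi(g_m(\cdot-2\pi i))\cdots\phi(g_1(\cdot-2\pi i)).
\]
Since $\phi$ and $\phi'$ commute, $b'\Om=b_1\Om$ and $b'^*\Om=b_2^*\Om$. Using \eqref{kms} and the hermiticity of $\omega\circ\partial_0$, we get
\[
 \ell(X\Om)=\omega(\partial_0(bb_1))=\omega(\partial_0(b_2b))=\overline{\omega(\partial_0(b^*b_2^*))}=\overline{\ell(X^*\Om)} .
\]
Both sides are continuous in the $L^1\cap L^\infty$ norms of the boundary values of the test functions. So the identity extends from $\T_\an$ to $\T$.
\end{proof}

\begin{theorem}\label{thm:standard}
For real $f\in C_c^\infty(I)$, the vector $\hat f\otimes\kappa$ lies in $K(I)$. Furthermore, $\Hil_\loc=\Hil$.
\end{theorem}
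\begin{proof}
Put $\psi:=\hat f\otimes\kappa$, which is a vector in $\Hil$ by Proposition~\ref{prop:kappa}. We have
\[
 \langle\psi,\Psi\rangle=-\frac1{\sqrt{2\pi}}\int f'(\xi)\,\ell(U(-\xi)\Psi)\,d\xi .
\]
If $X\in\Pol_{\xi_2}\Pol'_{\xi_1}$ and $\xi\in I=(\xi_1,\xi_2)$, then $U(-\xi)XU(\xi)\in\Pol\Pol'$. So \eqref{ellloc} implies \eqref{weakloc}, and $\psi\in K(I)$.

Let $Q$ multiply by $\sum_je^{3\beta_j}$. Since $i[Q,\phi(h)]=\phi(ie^{3\beta}h)$, the $*$-derivation $i[Q,\cdot\,]$ preserves all $\Pol_\xi$ and $\Pol'_\xi$. It follows that $(iQ)^k\psi$ satisfies \eqref{weakloc} for every $k$. Now $Q=P^3\otimes q$ with a bounded self-adjoint operator $q$ on $\K$. Its spectral subspace for the value $1$ is $\K_1$, because $\sum x_j^3<(\sum x_j)^3$ for two or more positive numbers.

By irreducibility, $\Hil_\loc=\C\Om\oplus(L^2(\R)\otimes\K_\loc)$ for a closed subspace $\K_\loc\subset\K$. We have shown that $\K_\loc$ contains all $q^k\kappa$. Hence it contains $\kappa_1\ne0$, so that $\Hil_1\subset\Hil_\loc$.

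The algebra $\N\subset\M$ generated by all $\A(I)$, $I\subset(0,\infty)$, is invariant under the modular group. By Takesaki's theorem \cite{Tak}, there is a conditional expectation of $\M$ onto $\N$, implemented by the projection onto $\Hil_\loc$. Therefore $H\subset\overline{\M_\sa\Om}\cap\Hil_\loc=\overline{\N_\sa\Om}$. Parts b) and c) of Lemma~\ref{lem:local} give $e^{i\phi(h)}\in\N$ for all $h\in H$. So $\N=\M$, and $\Hil_\loc=\Hil$.
\end{proof}

\section{Identification with the $U(1)$ current}\label{sec:current}

To complete the proof of Theorem~\ref{main}~a), we bound the number of point-like fields of each dimension. We then show that the model contains a current whose Wick polynomials exhaust this bound.

\subsection{Counting point-like fields}

For an integer $d\ge1$, let $\K^{(d)}$ be the complex span of all $v\in\K$ such that
\begin{equation}\label{pointlike}
 \tilde f(P)P^d\otimes v\in K(I)\qquad\text{for all }I\text{ and all real }f\in C_c^\infty(I).
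\end{equation}
Following the idea of Fredenhagen and J\"or\ss{} \cite{FJ}, we obtain such vectors by scaling local operators down to a point.

\begin{lemma}\label{lem:taylor}
The spaces $\K^{(d)}$ span a dense subspace of $\K$. Moreover, there is a unit vector $v=Jv\in\K$ with the following property. For every real $f\in C_c^\infty(I)$ and every $k$, there are $B_\la\in\A(I)_\sa$ such that, as $\la\to0$,
\begin{equation}\label{approx}
 \|B_\la\|=O(\la^{-1}),\qquad\|B_\la\Om-\hat f\otimes v\|=O(\la^k).
\end{equation}
\end{lemma}
\begin{proof}
Let $A\in\A(-1,1)_\sa$ have vanishing vacuum expectation value. Regard $A\Om$ as a $\K$-valued function $w(P)$. The operator $\Delta^{\pm1/2}$ continues $s$ to $s\pm i\pi$. Since $A\in\M_{-1}\cap\M_1'$, the function $e^{\pm iP}w$ belongs to the Hardy space of the strip $0<\pm\im s<\pi$. In both cases, $w$ has the boundary value $w(-P)=Jw(P)$. So $w$ is analytic on $\C\setminus\{0\}$, and
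\[
 \int_{|P|<1}\|w(P)\|^2|P|^{-2}d^2P\le C\|A\Om\|^2 .
\]
It follows that $w=\sum_{d\ge1}w_dP^d$ is entire, and that the $w_d$ depend continuously on $A\Om$. The remainder of the Taylor polynomial of degree $N$, divided by $P^{N+1/2}$, is square integrable with respect to $dP/P$ on $\R_+$.

For $N>d$, choose real $c_1,\dots,c_N$ with $\sum_rc_rr^m=\delta_{md}$, $m=1,\dots,N$. Put
\[
 B_\la:=\frac{\la^{-d}}{\sqrt{2\pi}}\sum_{r=1}^Nc_r\int f(\xi)\,U(\xi,\log r\la)\,A\,U(\xi,\log r\la)^*d\xi .
\]
For small $\la$ this operator lies in $\A(I)_\sa$, and
\[
 B_\la\Om=\la^{-d}\tilde f(P)\sum_rc_rw(r\la P)=\tilde f(P)P^d\otimes w_d+O(\la^{N-d}).
\]
Hence $w_d\in\K^{(d)}$. If $v'$ is orthogonal to all $w_d$ for all $A$, then $L^2(\R)\otimes v'$ is orthogonal to $\Hil_\loc=\Hil$. So $v'=0$.

For $\int f\ne0$, the vector $\hat f\otimes\kappa\in K(-1,1)$ has a non-zero first Taylor coefficient. By continuity, $w_1\ne0$ for some $A$. Normalize $A$ so that $\|w_1\|=1$, and take $v:=-iw_1$.
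\end{proof}

The next argument is a version of the usual counting of solutions of the form factor equations, cf.\ \cite{KM}. Let $\mathsf p(d)$ be the number of partitions of $d$.

\begin{proposition}\label{prop:count}
$\dim\K^{(d)}\le\mathsf p(d)$.
\end{proposition}
\begin{proof}
Put $\ell_v(\Psi):=\sum_n\int\overline{v_n}P^d\Psi_n$. If $v$ satisfies \eqref{pointlike}, we let $f$ tend to the delta function in \eqref{weakloc}. This shows that $\ell_v$ obeys \eqref{ellloc}, first for $X\in\Pol_\xi\Pol'_{-\xi}$ with $\xi>0$, and then for $\xi=0$ by continuity. For $h\in\T_\an$ and $b'\in\Pol'$, we apply this twice:
\begin{equation}\label{cyclic}
 \ell_v(\phi(h)b'\Om)=\overline{\ell_v(b'^*\phi'(h^\star)\Om)}=\ell_v\big(\phi'(h(\cdot+2\pi i))b'\Om\big).
\end{equation}
The equality of the outer terms is antilinear in $v$, so it holds on all of $\K^{(d)}$.

Let $v\in\K^{(d)}$ with $v_k=0$ for $k<n$, and put $u:=\overline{v_n}P^d$. We claim that
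\[
 q:=u\Big/\prod_{i<j}F(\beta_i-\beta_j)
\]
is a symmetric polynomial in the $x_j=e^{\beta_j}$, homogeneous of degree $d$ and divisible by $x_1\cdots x_n$. The dimension of this space of polynomials is the number of partitions of $d$ into exactly $n$ parts. Summing over $n$ will thus prove the proposition.

Symmetry and homogeneity are clear, and so is the claim for $n=1$. For $n\ge2$, take $b'$ of degree $n-1$ in \eqref{cyclic}. Only the highest components contribute. So for almost all $\beta\in\R^{n-1}$,
\[
 \int u(\te,\beta)h(\te)\,d\te=\int u(\beta,\te)h(\te+2\pi i)\,d\te .
\]
This holds first for a countable family of Gaussians $h$. By approximation, it then holds for their products with $m(\te):=(1+e^{\te/4})^{-4d}$. For almost all $\beta$, the function $m\,u(\cdot,\beta)$ is square integrable. By Fourier transformation, it therefore belongs to the Hardy space of $\St(0,2\pi)$, and $u(\te+2\pi i,\beta)=u(\beta,\te)$.

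By \eqref{Frel} and the symmetry of $q$, the function
\[
 r(\te):=q(\te,\beta)\prod_j(e^\te-e^{\beta_j})
\]
is analytic in $\St(0,2\pi)$ and has equal boundary values on the two edges. It is thus an analytic function of $x=e^\te\in\C\setminus\{0\}$. In addition, $r/(1+|x|)^{d+n-1}$ is square integrable over the strip. So its Laurent series contains only the powers $x^k$ with $0<k<d+n-1$.

By symmetry, $q\prod_{i<j}(x_i-x_j)$ is a polynomial of bounded degree in each variable, vanishing at $0$, for almost all values of the other variables. It therefore agrees almost everywhere with a polynomial divisible by $x_1\cdots x_n$. Being antisymmetric, this polynomial is divisible by $\prod_{i<j}(x_i-x_j)$, which proves the claim.
\end{proof}

\subsection{The current}

Fix $v$ as in Lemma~\ref{lem:taylor}, and write $\psi_g:=g\otimes v$ for $g\in L^2(\R)$. We first establish the canonical commutation relations in a weak form.

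\begin{lemma}\label{lem:ccr}
For $g,g'\in H+iH$ and $X\in\M'$,
\[
 \langle\psi_{g^\star},X\psi_{g'}\rangle-\langle\psi_{g'^\star},X\psi_g\rangle
 =\big(\langle g^\star,g'\rangle-\langle g'^\star,g\rangle\big)\langle\Om,X\Om\rangle .
\]
\end{lemma}
\begin{proof}
We may assume $\langle\Om,X\Om\rangle=0$, and $g=\hat f_1$, $g'=\hat f_2$ with $f_1,f_2\in C_c^\infty(0,\infty)$. Denote the left-hand side by $D(f_1,f_2)$. This form is bilinear, antisymmetric, and bounded in the Sobolev norm $H^{1/2}$. It vanishes if $f_1$ and $f_2$ are supported in disjoint intervals, by \eqref{approx} and locality.

Its kernel is thus supported on the diagonal. Locally, $D(f_1,f_2)$ is a finite sum $\sum_ku_k(f_1f_2^{(k)})$ with distributions $u_k$. Insert $f_1e^{-ip\xi}$ and $f_2e^{ip\xi}$, and let $p\to\infty$. The Sobolev bound shows that $u_k=0$ for $k\ge2$, and that $|u_1(f_1f_2)|\le C\|f_1\|_2\|f_2\|_2$. So $u_1$ is a bounded function. By antisymmetry,
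\[
 D(f_1,f_2)=\tfrac12\int u_1\,(f_1f_2'-f_1'f_2)\,d\xi .
\]

Let $\xi_0>0$ be a Lebesgue point of $u_1$, and replace $f_j$ by $f_j((\cdot-\xi_0)/\la)$. As $\la\to0$, the right-hand side tends to $\frac12u_1(\xi_0)\int(f_1f_2'-f_1'f_2)$. On the left, the replacement amounts to substituting for $X$ the operator
\[
 X_\la:=U(\xi_0,\log\la)^*\,X\,U(\xi_0,\log\la)\in\M'_{-\xi_0/\la}.
\]
For $x,x_1\in\M$, we have $\langle x\Om,X_\la x_1\Om\rangle=\langle x_1^*x\Om,X_\la\Om\rangle\to0$, since dilations tend weakly to zero on $\Om^\perp$. So $X_\la\to0$ weakly, and $u_1=0$.
\end{proof}

\begin{proposition}\label{prop:embed}
There are an isometry $W:\Hil^0\to\Hil$ and a normal embedding $\pi:\M^0\to\M$ with $\pi(x)W=Wx$. The isometry preserves the vacuum and intertwines $J^0,U^0$ with $J,U$. Moreover, $WK^0(I)\subset K(I)$ for all $I$.
\end{proposition}
\begin{proof}
We begin by constructing products of the current. Let $\sigma_t:=\operatorname{Ad}\Delta^{it}$. A sequence $(x_m)$ of entire analytic elements of $\M$ is said to be of \emph{type} $(p,k)$ if, for every $z\in\C$,
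\[
 \|\sigma_z(x_m)\|=O(2^{pm}),\qquad\|\sigma_z(x_{m+1}-x_m)\Om\|=O(2^{-km}).
\]
For analytic $x$ we have $x^*\Om=J\sigma_{-i/2}(x)\Om$. Thus adjoints have the same type, and $x_1x\Om=J\sigma_{-i/2}(x^*)Jx_1\Om$ for $x_1\in\M$. By telescoping, a product of $n$ sequences of type $(1,k)$ has type $(n,k-n+1)$.

Let $\mathcal G$ be the complex span of the functions
\[
 g=\int e^{-r(t-z)^2}\Delta^{it}\hat f\,dt,\qquad r>0,\quad z\in\C,\quad f\in C_c^\infty(0,\infty).
\]
This space is invariant under $\star$ and all $\Delta^{iz}$, and $\mathcal G\cap H$ is dense in $H$. Average the operators $B_{2^{-m}}$ of \eqref{approx} in the same way. For each $g\in\mathcal G$ and each $k$, this gives a sequence $x_m(g)$ of type $(1,k)$ with $\sigma_z(x_m(g))\Om\to\psi_{\Delta^{iz}g}$. For $k>n$, the limit
\[
 \Psi(g_1,\dots,g_n):=\lim_mx_m(g_1)\cdots x_m(g_n)\Om
\]
therefore exists. For $x'\in\M'$ it satisfies
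\begin{equation}\label{rec}
 \langle x'\Om,\Psi(g_1,\dots,g_n)\rangle=\langle x'\psi_{g_1^\star},\Psi(g_2,\dots,g_n)\rangle .
\end{equation}
By induction, it is thus multilinear and independent of all choices.

On the dense span $\mathcal E$ of the vectors $x'\Psi(g_1,\dots,g_n)$, $n\ge0$, define
\[
 j(g)\,x'\Psi(g_1,\dots,g_n):=x'\Psi(g,g_1,\dots,g_n).
\]
The limit formula shows that $j(g^\star)$ is a formal adjoint, so that $j(g)$ is well defined. It commutes with $\M'$. By \eqref{rec} and Lemma~\ref{lem:ccr}, the operator
\[
 Z:=[j(g),j(g')]-\langle g^\star,g'\rangle+\langle g'^\star,g\rangle
\]
annihilates $\Om$. So does its formal adjoint, which is of the same form. Then $\langle x'\Om,Z\Psi\rangle=\langle x'Z^*\Om,\Psi\rangle=0$ for $\Psi\in\mathcal E$, and $Z=0$.

For a polynomial $b$ in the $j$'s, the KMS condition passes to the limit and gives $\langle\Om,j(g)b\Om\rangle=\langle\Om,b\,j(\Delta g)\Om\rangle$. Hence
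\[
 \langle\Om,j((1-\Delta)g)\,b\,\Om\rangle=-\langle\Om,[j(\Delta g),b]\,\Om\rangle .
\]
The right-hand side involves only polynomials of lower degree, and the free field $\phi^0$ obeys the same recursion. The left-hand side is $L^2$-continuous in $((1-\Delta)g)^\star$, and these vectors are dense because $\Delta$ has no eigenvectors in $\Hil_1$. By induction, $j$ and $\phi^0$ have the same vacuum expectation values.

We can therefore define an isometry by $W\phi^0(g_1)\cdots\phi^0(g_n)\Om^0:=\Psi(g_1,\dots,g_n)$. For $g\in\mathcal G\cap H$, the space $\mathcal E$ consists of analytic vectors for $j(g)$. So its closure is self-adjoint and affiliated with $\M$, and $e^{ij(g)}W=We^{i\phi^0(g)}$. As $\Om$ separates $\M$, the algebra generated by these unitaries is isomorphic to its restriction to $W\Hil^0$. This defines $\pi$. The isometry $W$ intertwines the dilations and the Tomita operators, and hence also the modular conjugations.

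For any $g\in H$, let $T_g$ be the generator of $t\mapsto\pi(e^{it\phi^0(g)})$. Then $T_g\Om=\psi_g$. We claim that $\M'\Om$ is a core for $T_g$. Its graph closure is invariant under $\M'$. It contains $W\D^0$, by Lemma~\ref{lem:local}~b) for the free model and the inclusion $W(\M^0)'\Om^0\subset\M'\Om$. So it contains the span of $\M'W\D^0$, which is a dense invariant space of analytic vectors. This proves the claim.

For $\xi\ge0$, the self-adjoint operators $U(\xi)T_gU(-\xi)$ and $T_{U(\xi)g}$ are affiliated with $\M$ and agree on $\Om$. By the claim, they are equal. So $W$ intertwines the translations. Finally, let $I\subset(0,\infty)$ and let $f\in C_c^\infty(I)$ be real. By \eqref{approx} and Lemma~\ref{lem:local}~c), $T_{\hat f}$ is affiliated with $\A(I)$. Thus $\pi(\A^0(I))\subset\A(I)$, and $WK^0(I)\subset K(I)$. For general $I$, this follows by translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~a)]
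We may assume $a>0$. By irreducibility, $W$ acts on the complement of the vacuum as $1\otimes W_1$, with an isometry $W_1:\K^0\to\K$. For each partition $d=d_1+\dots+d_n$, take the Wick product of the derivatives of orders $d_1-1,\dots,d_n-1$ of the free current. This is a local hermitian field. By Lemma~\ref{lem:local}~a), it gives a vector satisfying \eqref{pointlike} in the free model, namely the symmetrization of $i^dx_1^{d_1}\cdots x_n^{d_n}/P^d$.

These $\mathsf p(d)$ vectors are linearly independent, and $W_1$ maps them into $\K^{(d)}$ by Proposition~\ref{prop:embed}. By Proposition~\ref{prop:count}, their images span $\K^{(d)}$. By Lemma~\ref{lem:taylor}, $W$ is therefore unitary. So $W\M^0W^*\subset\M$, and conjugation with $J$ gives the same inclusion for the commutants. Hence $W\M^0W^*=\M$.
\end{proof}

\section{Consequences for the two-dimensional models}\label{sec:2d}

We return to the nets $\A_m$ of mass $m\ge0$ on two-dimensional Minkowski space, defined in \cite[Sec.~2.2]{BLM}. Their double cone algebras are intersections of two opposite wedge algebras, and $\A_0$ is the scaling limit.

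\begin{corollary}
\begin{enumerate}
\item For $S=S_a$, the net $\A_0$ is unitarily equivalent to the tensor product of two $U(1)$ current nets. For every other $S\in\SF_{\lim}$ with $S\ne-1$, all its double cone algebras are trivial.
\item For $S=S_a$ and $m>0$, the vacuum is cyclic for $\A_m(O)$, for every double cone $O$.
\end{enumerate}
\end{corollary}
\begin{proof}
a) By \cite[Prop.~4.9]{BLM}, the algebra of the double cone with light ray projections $I_1,I_2$ is
\[
 \A(I_1)\otimes\A(I_2)+\bar\A(I_1)\otimes\bar\A(I_2),\qquad\bar\A(\xi_1,\xi_2):=\M_{\xi_1}\cap S(\infty)^N\M'_{\xi_2},
\]
where $N$ is the particle number operator. For $S(\infty)=1$ we have $\bar\A=\A$, and Theorem~\ref{main} gives the claim.

Let $S(\infty)=-1$ and $S\neq-1$. For $B_1,B_2\in\bar\A(I)$ we have $B_1^*B_2\in\A(I)=\C1$, so $\dim\bar\A(I)\le1$. If this space were non-zero, isotony and covariance would make it independent of $I$. A generator would then map $\Om$ to an eigenvector of $P$, and so be a scalar. This would give $(-1)^N\in\M'$, which is impossible because $(-1)^N$ fixes the separating vector $\Om$. Hence $\bar\A(I)=0$.

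b) In rapidity variables, the Hilbert space of the massive model is $\Hil$ and the algebra of the left wedge is $\M$. The translation by the lightlike vector $(\xi,-\xi)/m$ is $U(\xi)$. By isotony of the wedge algebras, $\A_m(O)$ therefore contains a translate of $\A(0,\xi)$ for some $\xi>0$. Now apply Theorem~\ref{thm:standard}.
\end{proof}

Cyclicity without a restriction on the size of $O$ is quoted in \cite[Thm.~2.4]{BLM} for $S(0)=-1$, on the basis of the nuclearity estimates in \cite{L08}. In their later corrected form \cite{AL}, these estimates apply only above a minimal size. Part b) removes this restriction for the sinh-Gordon and staircase models.

\section{Conclusions}\label{sec:concl}

We have determined the interval algebras of the chiral models for all scalar scattering functions. Only three nets occur: the $U(1)$ current, the Virasoro net with central charge $\frac12$, and the trivial net. In particular, the scattering function is not an invariant of the chiral model, which answers another question raised in \cite{BLM}. The coupling constant of the sinh-Gordon model disappears in the scaling limit, although the half-line fields continue to depend on it. At finite mass, the same result says that the observables of this interacting model on a light ray form a free current net, which generates the entire wedge algebra.

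For the remaining non-constant scattering functions, the massive model has no observables localized on a bounded segment of a light ray. This does not decide whether its small double cone algebras are trivial, and we have not addressed that question. Nor have we compared the limit of the wedge-local fields with the Buchholz--Verch scaling limit. Models with several particle species or with bound states lie outside the present setting. For diagonal S-matrices, the positivity of a matrix analogue of $\mu$ is a natural candidate for the dividing line.

\end{document}
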